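\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, times, hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}
\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem*{repthm}{Theorem}
\newtheorem*{repcor}{Corollary}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NN}{\langle\!\langle N\rangle\!\rangle}
\newcommand{\bX}{\bar X}
\newcommand{\bd}{\bar d}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Dehn fillings of Helly, injective and CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Helly group and $H$ a Morse, almost malnormal subgroup, for instance a hyperbolically embedded one. We show that for every sufficiently deep normal subgroup $N$ of $H$, the Dehn filling $G/\NN$ is Helly if and only if $H/N$ is Helly. The same holds for groups acting properly and coboundedly on injective metric spaces. When $G$ and $H/N$ are CAT(0), geodesics in the filling satisfy the convexity inequality up to an additive constant, so the filling is semihyperbolic. No relative or hierarchical hyperbolicity is assumed. As an application, every Helly group embeds in a Helly quotient of every acylindrically hyperbolic Helly group.
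\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Overview}\label{sec:intro}
A basic way to build groups with prescribed properties is to add long relations to a group whose geometry is understood. Given $N\lhd H\le G$, the quotient $G/\NN$ by the normal closure of $N$ is called a \emph{Dehn filling} of $G$. Negative curvature survives this operation as soon as $N$ avoids a suitable finite set. This is proven for relatively hyperbolic groups in \cite{gm,osin}, and for hyperbolically embedded subgroups of arbitrary groups in \cite{dgo}. The latter theorem applies to every CAT(0) group with a rank one element. However, it describes the filling only through an improper action on a hyperbolic space, in which all flats have been collapsed. It leaves open whether a filling of a nonpositively curved group is again nonpositively curved.

Alongside CAT(0) geometry there is an $\ell^\infty$ form of nonpositive curvature, given by \emph{injective} metric spaces and their discrete counterparts, \emph{Helly} graphs. Helly groups include hyperbolic groups, cocompactly cubulated groups, Garside groups and Artin groups of FC type \cite{ccgho,ho}. They are biautomatic and satisfy the Farrell--Jones conjecture \cite{ccgho}. Mapping class groups act properly and coboundedly on injective spaces \cite{hhp}.

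We settle the filling problem for these classes, and obtain a coarse answer for CAT(0) groups.

\begin{repthm}\textup{\textbf{\ref{thm:main}.} (Main Theorem)}
Let $G$ be a Helly, injective, coarsely injective or CAT(0) group, and let $H\le G$ be Morse and almost malnormal. There is a finite set $F\subset H\setminus\{1\}$ such that the following hold for every $N\lhd H$ disjoint from $F$.
\begin{enumerate}
\item If $G$ is Helly, then $G/\NN$ is Helly if and only if $H/N$ is Helly.
\item The same is true with ``injective'' or ``coarsely injective'' in place of ``Helly''.
\item If $G$ and $H/N$ are CAT(0), then $G/\NN$ is roughly convex, and hence semihyperbolic.
\end{enumerate}
\end{repthm}

Every hyperbolically embedded subgroup of a finitely generated group is Morse \cite{sisto16} and almost malnormal \cite{dgo}, so the theorem covers the setting of \cite{dgo}. Part (3) does not assert that the filling is CAT(0), and we do not decide whether it is.

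Earlier results of this kind require additional structure on $G$. In \cite{ov} it is shown that groups hyperbolic relative to Helly groups are Helly, with a parallel coarse statement. Together with \cite{osin}, this treats fillings along peripheral subgroups. In \cite{bhs} it is shown that deep fillings of hierarchically hyperbolic groups, along suitable subgroups and with $H/N$ hyperbolic, are hierarchically hyperbolic. By \cite{hhp} these fillings are coarsely injective. Certain fillings of hyperbolic manifolds are shown to be CAT(0) in \cite{fm}, and quotients of cubulated groups are cubulated in \cite{wise} under hypotheses on walls. Our proof uses no peripheral structure, hierarchy or walls. Its input is that Morse subsets are strongly contracting, both in CAT(0) spaces \cite{sultan,cashen} and in injective spaces \cite{sz}.

The cyclic case of the theorem reads as follows.

\begin{repcor}\textup{\textbf{\ref{cor:power}.}}
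Let $g$ be a Morse element of $G$. For some $k\ge1$ and all large multiples $n$ of $k$, the group $G/\langle\!\langle g^n\rangle\!\rangle$ is Helly if $G$ is Helly, and semihyperbolic if $G$ is CAT(0).
\end{repcor}

Allowing $H/N$ to be infinite gives a form of SQ-universality inside each class.

\begin{repcor}\textup{\textbf{\ref{cor:sq}.}}
Let $G$ be acylindrically hyperbolic. If $G$ and $Q$ are Helly, then $Q$ embeds in a Helly quotient of $G$, and likewise for injective and for coarsely injective groups. If $G$ and $Q$ are CAT(0), then $Q$ embeds in a semihyperbolic quotient of $G$.
\end{repcor}

Section \ref{sec:back} collects definitions and standard estimates for projections. Theorem \ref{thm:main} is proven in Section \ref{sec:theorems}, and the corollaries in Section \ref{sec:applications}. Two remaining questions are recorded in Section \ref{sec:future}.

\section{Background}\label{sec:back}
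All actions are isometric. An action is \emph{proper} if $\{g: d(x,gx)\le r\}$ is finite for all $x$ and $r$. It is \emph{geometric} if it is proper and cobounded and the space is proper. We write $(x|y)_v=\frac12\big(d(v,x)+d(v,y)-d(x,y)\big)$. A subgroup $H\le G$ is \emph{almost malnormal} if $H\cap gHg^{-1}$ is finite for all $g\notin H$.

\begin{defn}(roughly convex)
A group is \emph{roughly convex} if it acts geometrically on a geodesic space in which, for some constant $C$, all constant speed geodesics $\alpha,\beta$ with endpoints in a fixed orbit satisfy
$$d(\alpha(t),\beta(t))\le (1-t)\,d(\alpha(0),\beta(0))+t\,d(\alpha(1),\beta(1))+C,\qquad t\in[0,1].$$
\end{defn}

An equivariant choice of such geodesics is a bounded bicombing. So roughly convex groups are semihyperbolic, and therefore have at most quadratic Dehn function and solvable conjugacy problem \cite{ab}.

\subsection{Injective spaces and Helly graphs}
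\begin{defn}(injective, Helly)
A metric space is \emph{coarsely Helly} if there is $C\geq 0$ with the following property. For any family of points $x_i$ and radii $r_i\ge0$ with $d(x_i,x_j)\le r_i+r_j$, some point $v$ satisfies $d(v,x_i)\le r_i+C$ for all $i$. The space is \emph{injective} if one can take $C=0$. A connected graph is \emph{Helly} if its vertex set has this property with $C=0$ for integer radii.

A group is \emph{coarsely injective} if it acts properly and coboundedly on an injective space. It is \emph{injective}, respectively \emph{Helly}, if it acts geometrically on an injective space, respectively a Helly graph.
\end{defn}

We use the following facts from \cite{lang}. Injective spaces are complete and geodesic. The \emph{injective hull} $E(O)$ of a metric space $O$ is the set of functions $f:O\to\mathbb R$ satisfying $f(x)=\sup_y\big(d(x,y)-f(y)\big)$, with the supremum metric. It is injective, it contains $O$ via $x\mapsto d(x,\cdot)$, and $\|f-d(x,\cdot)\|_\infty=f(x)$. Isometries of $O$ act on $E(O)$, and $E(O)$ embeds isometrically in every injective space containing $O$.

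We also use two facts from \cite[Sections 4 and 6]{ccgho}. If $O$ has integer distances, then the integer valued functions in $E(O)$ form the vertex set of a Helly graph. If $O$ is the vertex set of a locally finite Helly graph, then $E(O)$ is proper and lies within distance $1$ of $O$. In particular, a Helly group acts geometrically on an injective space in which some orbit has integer distances.

\begin{lem}\label{lem:criterion}
A group acting properly and coboundedly on a coarsely Helly space $O$ is coarsely injective. If $E(O)$ is proper, the group is injective. If moreover $O$ has integer distances, the group is Helly.
\end{lem}

\begin{proof}
Given $f\in E(O)$, use the radii $f(x)$ to find $v\in O$ with $d(v,x)\le f(x)+C$ for all $x$. Then $f(v)\le C$. So $O$ is $C$-dense in $E(O)$, and the three claims follow from the facts above.
\end{proof}

\subsection{Contracting subsets}
\begin{defn}(Morse, strongly contracting)
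A subset $Y$ of a geodesic space is \emph{Morse} if every quasi-geodesic with endpoints in $Y$ stays in a neighborhood of $Y$ whose radius depends only on the quasi-geodesic constants. It is \emph{strongly contracting} if the balls disjoint from $Y$ have nearest point projections of uniformly bounded diameter. A subgroup of a finitely generated group is Morse if it is so in a Cayley graph. An element of infinite order is Morse if it generates a Morse subgroup.
\end{defn}

It is standard that strongly contracting sets are Morse. We need the converse. In CAT(0) spaces it is proven in \cite{sultan} for quasi-geodesics and in \cite{cashen} for general subsets. In injective spaces it is proven in \cite{sz}.

\begin{thm}\label{thm:morse}\cite{sultan,cashen,sz}
Closed Morse subsets of proper CAT(0) spaces and of injective spaces are strongly contracting.
\end{thm}

\begin{defn}($\theta$-system)
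Let $X$ be geodesic and $\theta\ge1$. Let $\Y$ be an indexed family of subsets of $X$, with maps $\pi_Y$ assigning to each point a nonempty subset of $Y$. An \emph{object} is a point of $X$ or a member of $\Y$. For objects $a,b\neq Y$ put $d_Y(a,b)=\diam(\pi_Y(a)\cup\pi_Y(b))$, which satisfies the triangle inequality. We call $\Y$ a \emph{$\theta$-system} if:
\begin{enumerate}
\item[S1:] $\diam\pi_Y(x)\le\theta$ for $x\in X$, and $\pi_Y(y)=\{y\}$ for $y\in Y$.
\item[S2:] If $d_Y(x,y)>\theta$, then every geodesic from $x$ to $y$ passes within $\theta$ of each point of $\pi_Y(x)\cup\pi_Y(y)$.
\item[S3:] $\diam\pi_Y(Z)\le\theta$ for distinct $Y,Z\in\Y$.
\end{enumerate}
\end{defn}

For nearest point projections, S1 and S2 hold for some $\theta$ exactly when $Y$ is strongly contracting \cite[Proposition 2.9]{act}. The next three lemmas are standard, compare \cite{bbf,bbfs}. We prove them in order to fix constants.

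\begin{lem}\label{lem:basic}
In a $\theta$-system the following hold. Only (3) uses S3.
\begin{enumerate}
\item $d(x,a)\le d(x,Y)+\theta$ for $a\in\pi_Y(x)$. Hence $d(x,y)\le d(x,Y)+d_Y(x,y)+d(y,Y)+2\theta$.
\item If $d_Y(x,y)>\theta$, then $d(x,y)\ge d(x,Y)+d_Y(x,y)+d(y,Y)-4\theta$. Consequently $d_Y(x,y)\le d(x,y)+4\theta$ for all $x,y$, and geodesics with endpoints in $Y$ stay within $4\theta$ of $Y$.
\item Let $Y\ne Z$, and let $a\ne Y,Z$ be an object with $d_Y(a,Z)>6\theta$. Then $d_Z(a,Y)\le6\theta$. If $a$ is a point, then also $d(a,Z)>d(a,Y)+\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
By S1 and S2, every geodesic from $x$ to a point of $Y$ passes within $\theta$ of $a$. This gives (1).

For (2), cut the geodesic at two points $\theta$-close to $\pi_Y(x)$ and $\pi_Y(y)$. The resulting inequality also holds when $x\in Y$ and $d_Y(x,y)\le\theta$. Adding it over the two halves of a geodesic with endpoints in $Y$ gives the last claim.

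For (3), let $x$ be a point with $d_Y(x,Z)>5\theta$. By (2) and S3,
$$d(x,Z)\ge d(x,Y)+d_Y(x,Z)-5\theta>d(x,Y).$$
By symmetry, $d_Z(x,Y)\le5\theta$. Apply this with $x=a$, or with $x\in a$ if $a\in\Y$.
\end{proof}

A \emph{chain} is a sequence of objects $a_0,\dots,a_{m+1}$ such that for $1\le i\le m$ we have $a_i\in\Y$, $a_i\ne a_{i\pm1}$ and $d_{a_i}(a_{i-1},a_{i+1})>24\theta$.

\begin{lem}\label{lem:chain}
Let $a_0,\dots,a_{m+1}$ be a chain.
\begin{enumerate}
\item For $1\le i\le m$, the term $a_i$ differs from all other terms, and both $d_{a_i}(a_0,a_{i-1})$ and $d_{a_i}(a_{i+1},a_{m+1})$ are at most $6\theta$.
\item If $Z\in\Y$ is not a term, then for some $0\le i\le m$ both $d_Z(a_0,a_i)$ and $d_Z(a_{i+1},a_{m+1})$ are at most $6\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i<m$, $a_i\ne a_0$ and $d_{a_i}(a_0,a_{i-1})\le6\theta$, as is the case for $i=1$. Then $d_{a_i}(a_0,a_{i+1})>6\theta$. So $a_{i+1}\ne a_0$, and $d_{a_{i+1}}(a_0,a_i)\le6\theta$ by Lemma \ref{lem:basic}(3). Induction, applied to all subchains and their reversals, gives (1).

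In particular $d_{a_i}(a_0,a_{m+1})>12\theta$. By Lemma \ref{lem:basic}(3), each index $i$ therefore satisfies $d_Z(a_0,a_i)\le6\theta$ or $d_Z(a_i,a_{m+1})\le6\theta$. For (2), take the largest $i\le m$ satisfying the first inequality.
\end{proof}

\begin{lem}\label{lem:system}
Let $G$ act properly on a geodesic space $X$. Let $H\le G$ be almost malnormal, with strongly contracting orbit $Ho$. Then the sets $gHo$, indexed by $G/H$, form a $\theta$-system under nearest point projection for some $\theta$.
\end{lem}

\begin{proof}
Only S3 needs proof. Let $Y=Ho$ and $Z=gHo$ with $g\notin H$. If $z,z'\in Z$ and $d_Y(z,z')>\theta$, then by S2 and Lemma \ref{lem:basic}(2) their projections lie in $I_g=\{y\in Y: d(y,Z)\le5\theta\}$.

If $ho\in I_g$ with $h\in H$, then $g\in hsH$ for some $s$ in the finite set $\{s:d(o,so)\le5\theta\}$. Two elements $h$ with the same $s$ differ by an element of $H\cap gHg^{-1}$. So $I_g$ is finite, and it is nonempty for only finitely many double cosets $HgH$. Its diameter depends only on the double coset.
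\end{proof}

\section{Proof of Theorems}\label{sec:theorems}
We first show that the orbits of $H$ remain contracting in the quotient space, with a constant independent of $N$. We then attach a model space for $H/N$ along each orbit. As seen from any point, the resulting space agrees with the original one until a geodesic runs along one of the orbits, and there contraction forces all competing geodesics together.

Throughout, $G$ acts properly and coboundedly on a geodesic space $X$, and $H$, $o$ and $\Y=\{gHo\}$ are as in Lemma \ref{lem:system}, with $\theta$ an integer. The symbol $O(\theta)$ denotes a quantity bounded by an absolute constant times $\theta$. Put
$$L=K\theta,\qquad T=L/100,$$
where the integer $K$ is large compared with the finitely many absolute constants that occur below. None of these depends on $K$.

Let $F=\{h\in H\setminus\{1\}: d(o,ho)<L\}$, and fix $N\lhd H$ disjoint from $F$. For $Y=gHo$ put $N_Y=gNg^{-1}$. Each nontrivial $h\in N_Y$ moves every point of $Y$ by at least $L$. Hence
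\begin{equation}\label{eq:spin}
d_Y(a,ha)\ge L\quad\text{for every object }a\ne Y.
\end{equation}

\subsection{The quotient space}
Our first lemma is a version of Greendlinger's lemma. Its proof adapts the windmill arguments of \cite{dgo,cmm}.

\begin{lem}\label{lem:green}
For $x\in X$ and $1\ne\gamma\in\NN$, there are $Y\in\Y$ and $1\ne h\in N_Y$ with $d_Y(x,h\gamma x)\le54\theta$. Consequently $d_Y(x,\gamma x)\ge L-54\theta$ and $d(x,h\gamma x)\le d(x,\gamma x)-L/2$.
\end{lem}

\begin{proof}
The consequences follow from \eqref{eq:spin} and Lemma \ref{lem:basic}(1),(2).

For $W\subset\Y$, let $N_W=\langle N_Y:Y\in W\rangle$, and let $\widehat W$ be the set of objects $W\cup N_Wx$. Call $W$ a \emph{windmill} if it is $N_W$-invariant and $d_Z(a,b)\le36\theta$ for all $a,b\in\widehat W$ and $Z\notin W$. The empty set is a windmill.

Let $W$ be a windmill. Call $Y\notin W$ \emph{hidden} if some $Z\notin W\cup\{Y\}$ satisfies $d_Z(a,Y)>6\theta$ for all $a\in\widehat W$. Let $V$ be the set of members of $\Y\setminus W$ that are not hidden, and let $A=\widehat W\cup V$. Both sets are $N_W$-invariant.

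If $Z$ is hidden by $Z'$, then $d_Z(a,Z')\le6\theta$ for all $a\in\widehat W$, so $\pi_Z(\widehat W)$ has diameter at most $12\theta$. If $Y\in V$ and $Z\notin W\cup\{Y\}$, then $d_Z(a,Y)\le6\theta$ for some $a\in\widehat W$. Therefore, for $a,b\in A\setminus\{Z\}$,
\begin{equation}\label{eq:wind}
d_Z(a,b)\le24\theta\ \text{ if $Z$ is hidden},\qquad d_Z(a,b)\le48\theta\ \text{ if } Z\in V.
\end{equation}

Put $N'=N_{W\cup V}$ and $W'=N'(W\cup V)$, so that $N_{W'}=N'$ and $\widehat{W'}=N'A$. Each $\gamma\in N'$ can be written as
$$\gamma=h_1\cdots h_mg,\qquad g\in N_W,\quad 1\ne h_i\in N_{Y_i},\quad Y_i\in V,\quad Y_i\ne Y_{i+1}.$$
For $a,b\in A$, consider the sequence
\begin{equation}\label{eq:chain}
a,\quad Y_1,\quad h_1Y_2,\quad\dots,\quad h_1\cdots h_{m-1}Y_m,\quad \gamma b,
\end{equation}
in which an end term is dropped if it equals its neighbor. By \eqref{eq:spin} and \eqref{eq:wind}, the two neighbors of each interior term have projection distance at least $L-48\theta$ on that term. So \eqref{eq:chain} is a chain.

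Any two consecutive terms lie in a common $N'$-translate of $A$. If $Z\notin W'$, then all $N'$-translates of $Z$ are hidden. Lemma \ref{lem:chain}(2) and \eqref{eq:wind} then give $d_Z(a,\gamma b)\le36\theta$. Thus $W'$ is a windmill.

Let $W_0=\emptyset$ and $W_{n+1}=W_n'$. By Lemma \ref{lem:basic}(3), a member that hides $Y$ is closer to $x$ than $Y$ is, by more than $\theta$. By induction, $W_n$ contains every $Y$ with $d(x,Y)<n\theta$. So the given $\gamma$ lies in $N_{W_{n+1}}\setminus N_{W_n}$ for some $n$, and it has an expression as above with $m\ge1$.

Take $a=b=x$ in \eqref{eq:chain}, and put $Y=Y_1$ and $h=h_1^{-1}$. The element $h$ carries the term after $Y$ into $A\setminus\{Y\}$. Lemma \ref{lem:chain}(1) and \eqref{eq:wind} give $d_Y(x,h\gamma x)\le48\theta+6\theta$.
\end{proof}

In particular, nontrivial elements of $\NN$ move every point by at least $L/2$. So the map $p$ from $X$ to $\bX=X/\NN$, with its quotient metric $\bd$, is a locally isometric covering. The space $\bX$ is geodesic, its geodesics lift to geodesics, and $\bar G=G/\NN$ acts on it properly and coboundedly.

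If $\gamma\in H\cap\NN$ and $x=o$, then S3 forces $Y=Ho$ in Lemma \ref{lem:green}. Induction on $d(o,\gamma o)$ gives $H\cap\NN=N$. Thus $\bar H=H/N$ is a subgroup of $\bar G$. Let $\bar\Y=\Y/\NN$. We regard the class $\bar Y$ of $Y$ as the subset $p(Y)$ of $\bX$.

Next we lift polygons by bending them at their corners, in the manner of \cite{dhs,cm}. A \emph{circuit} is a cyclic sequence of $k\in\{2,3\}$ geodesics $\sigma_i=[u_i,v_i]$ in $\bX$. For each $i$, we require either that $v_i=u_{i+1}$, or that both points lie within $\theta$ of a specified \emph{corner} $\bar Y_i\in\bar\Y$.

A \emph{lift} of the circuit consists of lifts $\tilde\sigma_i=[\tilde u_i,\tilde v_i]$ of the sides, together with a further lift $\tilde\sigma_{k+1}=\gamma\tilde\sigma_1$, where $\gamma\in\NN$. For each $i\le k$ we require, according to the case, that $\tilde v_i=\tilde u_{i+1}$ or that both points lie within $\theta$ of some $Y_i$ in the class $\bar Y_i$. Lifts always exist. A lift is \emph{closed} if $\gamma=1$.

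\begin{lem}\label{lem:circuit}
Every circuit has a lift which either is closed, or admits $Y\in\Y$ with $d_Y(\tilde u_i,\tilde v_i)\ge L/5$ for two distinct indices $i\le k$.
\end{lem}

\begin{proof}
Choose a lift for which $d(x,\gamma x)$ is within $1$ of its infimum, where $x=\tilde u_1$. Suppose that $\gamma\ne1$, and take $Y$ and $h$ from Lemma \ref{lem:green}. If $Y=Y_i$, then applying $h$ to everything after this corner gives a lift with $h\gamma$ in place of $\gamma$. This contradicts our choice. So $Y$ is none of the $Y_i$, and $d_Y(\tilde v_i,\tilde u_{i+1})\le11\theta$ for all $i$.

Put $e_i=d_Y(\tilde u_i,\tilde v_i)$. Let $e_j$ be the largest of these numbers, and let $s$ be the sum of the others. Then
$$e_j+s\ge L-87\theta,\qquad d_Y(\tilde u_j,h\tilde v_j)\le s+87\theta.$$
Since $\sigma_j$ is a geodesic of $\bX$, we have $d(\tilde u_j,\tilde v_j)\le d(\tilde u_j,h\tilde v_j)$. Lemma \ref{lem:basic}(1),(2) now gives $e_j\le s+93\theta$. Hence $2s\ge L-180\theta$, and the second largest $e_i$ is at least $L/5$.
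\end{proof}

\begin{lem}\label{lem:quotient}
With nearest point projections, $\bar\Y$ is a $\theta_1$-system in $\bX$, where $\theta\le\theta_1=O(\theta)$.
\end{lem}

\begin{proof}
Let $a,b\in\bar Y$ be nearest points to $x,y\in\bX$. We consider two circuits, each having the corner $\bar Y$ between $b$ and $a$. The first has sides $[a,x]$, $\sigma$ and $[y,b]$, where $\sigma$ is any geodesic from $x$ to $y$. The second is defined when $x$ and $y$ lie in a member $\bar Z\ne\bar Y$, and it has the corner $\bar Z$ in place of the side $\sigma$. Call the sides at $a$ and $b$ the \emph{legs}.

Suppose that the second alternative of Lemma \ref{lem:circuit} occurs, for a member $Y'$. Then each of two sides contains two points within $\theta$ of $\bar Y'$ that are at least $L/5-2\theta$ apart. One of these sides is a leg, and a leg is a shortest path to $\bar Y$. So $\bar Y'\neq\bar Y$. Stop the earlier side at the first of its two points, and start the later side at the second of its two points. Replace everything in between by the corner $\bar Y'$.

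This operation shortens the circuit by at least $L/5$. It keeps $a$, $b$ and the corner $\bar Y$, and all other corners still differ from $\bar Y$. After finitely many steps we reach a circuit with a closed lift.

In this lift, let $Y$ be the corner between $\tilde b$ and $\tilde a$. A lifted leg $[\tilde a,\tilde u]$ satisfies $d(\tilde u,Y)\ge d(\tilde u,\tilde a)$, so $d_Y(\tilde a,\tilde u)\le4\theta$ by Lemma \ref{lem:basic}(2). The same holds for the other leg. Across any other corner, the projection to $Y$ changes by at most $11\theta$.

If there is no middle side, it follows that $\bd(a,b)=O(\theta)$. This proves S3. Otherwise, the endpoints of the middle side project $O(\theta)$-close to $\tilde a$ and $\tilde b$. By S2 in $X$, either $\bd(a,b)=O(\theta)$, or $\sigma$ passes $O(\theta)$-close to both $a$ and $b$. Taking $x=y$ gives S1, and S2 follows.
\end{proof}

\subsection{Attaching a model for $H/N$}
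From now on $Y$ and $Z$ denote members of $\bar\Y$, and $d_Y$ is computed in $(\bX,\bd)$. Let $\bar o=p(o)$.

Suppose that $\bar H$ acts properly and coboundedly on a geodesic space $P$ with base point $z_0$. By Lemmas \ref{lem:quotient} and \ref{lem:basic}(2), the orbit $\bar H\bar o$ is quasi-convex. So $d_P(hz_0,h'z_0)$ is bounded by an affine function of $\bd(h\bar o,h'\bar o)$. After dividing the metric of $P$ by a large integer $m_0$, we have
\begin{equation}\label{eq:short}
d_P(hz_0,h'z_0)\le\tfrac12\,\bd(h\bar o,h'\bar o)+\theta\qquad(h,h'\in\bar H).
\end{equation}

The space $\bar G\times_{\bar H}P$ consists of one copy $P_Y$ of $P$ for each $Y\in\bar\Y$. For each $g\in\bar G$, join $g\bar o\in\bX$ to the point $[g,z_0]$ by an edge of length $L$. Let $(X',d')$ be the resulting length space.

Each ball in $\bX$ or in $P_Y$ meets finitely many edges, so the same is true in $X'$. It follows that $X'$ is geodesic, that $\bar G$ acts on it properly and coboundedly, and that $X'$ is proper if $X$ and $P$ are. The natural maps $X\to X'$ and $P_Y\to X'$ are $1$-Lipschitz. On $\bX$ we have $\min\{\bd,2L\}\le d'\le\bd$.

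In what follows, geodesics and Gromov products refer to $d'$ unless we say otherwise. The letter $C$ denotes constants that may depend on $N$ and $P$, but not on the points under consideration. For example, $\bX$ is $C$-dense in $X'$.

A geodesic with endpoints in $\bX$ alternates between geodesics of $\bX$, possibly trivial, and \emph{excursions}. An excursion at $Y$ consists of an edge, a geodesic of $P_Y$, and another edge.

\begin{lem}\label{lem:geod}
There is $\lambda=O(\theta)$ such that the following hold for every geodesic $\sigma$ between $x,y\in\bX$, every $Y$, and all $a\in\pi_Y(x)$ and $b\in\pi_Y(y)$.
\begin{enumerate}
\item The geodesic $\sigma$ has at most one excursion at $Y$. If it has one, then $d_Y(x,y)>L$, and the excursion runs from a point $\lambda$-close to $a$ to a point $\lambda$-close to $b$.
\item If $d_Y(x,y)>\lambda$, then $\sigma$ contains points of $\bX$ within $\lambda$ of $a$ and of $b$, and
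$$d'(x,y)\ge d'(x,a)+d'(a,b)+d'(b,y)-O(\theta).$$
\item If $d_Y(x,y)\ge5L$, then $\sigma$ has an excursion at $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the excursions be at $Y_1,\dots,Y_m$, with the $i$th running from $s_i$ to $t_i$. Put $t_0=x$ and $s_{m+1}=y$. Since $\sigma$ is a geodesic, we have $\bd(s_i,t_i)\ge2L$, and \eqref{eq:short} gives $Y_i\ne Y_{i+1}$.

Let $c\in\pi_{Y_i}(t_{i-1})$. By S2,
$$\bd(t_{i-1},s_i)\ge\bd(t_{i-1},c)+\bd(c,s_i)-2\theta_1.$$
Compare $\sigma$ with the path that leaves $\bX$ at $c$ instead of $s_i$. By \eqref{eq:short}, this gives $\bd(c,s_i)\le6\theta_1$. In the same way, $t_i$ is within $6\theta_1$ of each point of $\pi_{Y_i}(s_{i+1})$. Hence $x,Y_1,\dots,Y_m,y$ is a chain. Lemma \ref{lem:chain}(1) gives (1), and it gives (2) when $Y$ is one of the $Y_i$.

Suppose that $Y$ is none of the $Y_i$. By Lemma \ref{lem:chain}(2), for some $i$ the points $t_i$ and $s_{i+1}$ project $O(\theta)$-close to $a$ and $b$. If $d_Y(x,y)>\lambda$, then the segment $[t_i,s_{i+1}]$ passes $O(\theta)$-close to $a$ and $b$ by S2. By Lemma \ref{lem:basic}, its length is at least
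$$\bd(t_i,a)+\bd(a,b)+\bd(b,s_{i+1})-O(\theta).$$
This proves (2). Finally, $d'(a,b)\le2L+\frac12\bd(a,b)+\theta$, so the same lower bound forces $\bd(a,b)\le4L+O(\theta)$. This proves (3).
\end{proof}

For $b\in Y$, let $b^*\in P_Y$ be the other end of an edge from $b$ to $P_Y$. Parts (1) and (3) of the lemma, together with \eqref{eq:short}, give
\begin{equation}\label{eq:rough}
|d_P(b^*,c^*)-d'(b,c)|\le C\qquad(b,c\in Y).
\end{equation}

For $v\in\bX$, let
$$\Omega(v)=\{y\in\bX: d_Y(v,y)\le3T\text{ for all }Y\}.$$
The next two lemmas show that this set is an isometric copy of a subset of $X$, and describe how geodesics leave it.

\begin{lem}\label{lem:star}
There is a section $y\mapsto\tilde y$ of $p$ over $\Omega(v)$ such that every geodesic of $X'$ between $y,y'\in\Omega(v)$ lies in $\bX$ and lifts to a geodesic from $\tilde y$ to $\tilde y'$. In particular $d(\tilde y,\tilde y')=d'(y,y')$.
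\end{lem}

\begin{proof}
Fix a lift $\tilde v$ of $v$. For $y\in\Omega(v)$, choose a $\bd$-geodesic $[v,y]$ and lift it to $[\tilde v,\tilde y]$. By Lemma \ref{lem:basic}(1), two points of $[v,y]$ within $\theta$ of a common $Y$ are at most $3T+O(\theta)$ apart. By S2 in $X$, the projection distance between $\tilde v$ and $\tilde y$ is therefore less than $L/5$ on every member of $\Y$.

A geodesic from $y$ to $y'$ has no excursions, because $d_Y(y,y')\le6T<L$ for all $Y$. Together with $[v,y]$ and $[y',v]$, it forms a circuit without corners. The second alternative of Lemma \ref{lem:circuit} is excluded by the previous paragraph, so the lift is closed.
\end{proof}

\begin{lem}\label{lem:gate}
For $v,x\in\bX$ there is a point $x^\circ$, called a \emph{gate} for $x$ at $v$, with the following properties. For all $Z$ we have $d_Z(v,x^\circ)\le2T$. Moreover, either $x^\circ=x$, or $x^\circ\in\pi_Y(v)$ for some $Y$ with $d_Y(v,x)\ge T$.
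\end{lem}

\begin{proof}
If no $Y$ has $d_Y(v,x)\ge T$, take $x^\circ=x$. Otherwise choose such a $Y$ whose distance from $v$ in $\bX$ is within $\theta_1$ of the infimum, and take $x^\circ\in\pi_Y(v)$.

Suppose that $d_Z(v,x^\circ)>2T$. Then $Z\ne Y$ and $d_Z(v,Y)>2T$. Lemma \ref{lem:chain}(2), applied to the chain $v,Y,x$, gives $d_Z(Y,x)\le6\theta_1$. So $d_Z(v,x)\ge T$. But $\bd(v,Z)<\bd(v,Y)-\theta_1$ by Lemma \ref{lem:basic}(3), contrary to the choice of $Y$.
\end{proof}

We also need to locate the center of a triangle.

\begin{lem}\label{lem:triangle}
Consider a geodesic triangle in $X'$ with vertices $v_1,v_2,v_3\in\bX$. Each side $[v_i,v_j]$ contains a subsegment $[a_{ij},a_{ji}]$, with the same orientation and with endpoints in $\bX$, such that $d'(a_{ij},a_{ik})\le C$ and one of the following holds.
\begin{enumerate}
\item The three subsegments are points.
\item The three subsegments are excursions at a common $Y$.
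\item The three subsegments lift to geodesics of $X$, and the lifts of $a_{ij}$ and $a_{ik}$ are $C$-close.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1:} Some $Y$ satisfies $d_Y(v_i,v_j)>\lambda$ for all $i\ne j$.

Each side passes close to the projections of its endpoints to $Y$. If all three sides have an excursion at $Y$, we obtain (2). Otherwise two of the projections are within $5L$ of each other by Lemma \ref{lem:geod}(3), and we obtain (1).

\textbf{Case 2:} On every $Y$, two of the three vertices have $\lambda$-close projections.

We modify the three vertices in turn. At each stage, on every $Y$ two of the current vertices will have $O(\theta)$-close projections. We will also have subsegments of the sides whose endpoints lie in $\bX$ and are $O(\theta)$-close to the current vertices.

Say that $Y$ \emph{cuts off} $v_1$ if $d_Y(v_1,v_2)\ge T$ and $d_Y(v_1,v_3)\ge T$. In that case $d_Y(v_2,v_3)=O(\theta)$. If no member cuts off $v_1$, leave $v_1$ unchanged. Otherwise choose such a $Y$ with $\bd(v_1,Y)$ within $\theta_1$ of the supremum, and replace $v_1$ by a point $v_1'\in\pi_Y(v_2)$. By Lemma \ref{lem:geod}(2), both subsegments at $v_1$ pass $O(\theta)$-close to $v_1'$. We shorten them so that they start there.

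Say that $Z$ \emph{collapses} if the projections of $v_1',v_2,v_3$ to $Z$ are all $O(\theta)$-close. The member $Y$ collapses. Let $Z\ne Y$. If $d_Z(v_1,Y)>6\theta_1$, then $Z$ collapses, by Lemma \ref{lem:chain}(2) applied to the chains $v_1,Y,v_j$. If $d_Z(v_1,Y)\le6\theta_1$, then the three projections to $Z$ change by only $O(\theta)$.

In this last case $Z$ does not cut off $v_1$. For if it did, then $d_Z(Y,v_2)>6\theta_1$, so $d_Y(Z,v_2)\le6\theta_1$ and hence $d_Y(v_1,Z)>6\theta_1$. This gives $\bd(v_1,Z)>\bd(v_1,Y)+\theta_1$, contrary to the choice of $Y$. Thus every member that cuts off $v_1$ collapses.

Repeat the procedure at the second and third vertices. Suppose that the final vertices have projections of diameter greater than $2T$ on some $Z$. Then $Z$ never collapsed, so these projections moved by only $O(\theta)$ in total. Hence $Z$ cut off the same vertex at every stage, and it collapsed when that vertex was treated. This is a contradiction. So all six endpoints lie in $\Omega(v)$ for any final vertex $v$, and Lemma \ref{lem:star} gives (3).
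\end{proof}

\subsection{Curvature of the filling}
\begin{lem}\label{lem:helly}
If $X$ and $P$ are injective, then $(\bX,d')$ is coarsely Helly.
\end{lem}

\begin{proof}
Let $R$ be large compared with the constants $C$ and $O(\theta)$ below, none of which depends on $R$. We first prove the following claim.

\smallskip
\emph{Let $v\in\bX$, and let $J\subset\bX$ be nonempty with $(x|y)_v\ge3R$ for all $x,y\in J$. Then some $v'\in\bX$ satisfies $d'(v,v')\le3R$ and $d'(v',x)\le d'(v,x)-1$ for all $x\in J$.}
\smallskip

Choose a gate $x^\circ$ at $v$ for each $x\in J$.

\textbf{Case 1:} $d'(v,x^\circ)\ge R$ for all $x\in J$.

For $x\in J$ and $w\in\bX$ we have
\begin{equation}\label{eq:gate}
(x^\circ|w)_v\ge\min\{R,(x|w)_v\}-O(\theta).
\end{equation}
This is clear if $x^\circ=x$, so let $Y$ be as in Lemma \ref{lem:gate}. If $d_Y(v,w)>\lambda$, then a geodesic $[v,w]$ passes $\lambda$-close to $x^\circ$, and so $(x^\circ|w)_v\ge R-O(\theta)$. If $d_Y(v,w)\le\lambda$, then $d_Y(w,x)>\lambda$, and a geodesic $[w,x]$ passes $O(\theta)$-close to $x^\circ$. In that case $(x^\circ|w)_v\ge(x|w)_v-O(\theta)$.

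Two applications of \eqref{eq:gate} give $(x^\circ|y^\circ)_v\ge R/2$ for all $x,y\in J$. Lift $v$ and the gates isometrically to $X$ by Lemma \ref{lem:star}. Give the lift of $v$ the radius $R/2$, and give the lift of $x^\circ$ the radius $d'(v,x^\circ)-R/2$. Since $X$ is injective, these balls have a common point. Its image $v'$ is within $R/2$ of $v$, and by Lemma \ref{lem:geod}(2),
$$d'(v',x)\le d'(v,x^\circ)-R/2+d'(x^\circ,x)\le d'(v,x)-R/2+O(\theta).$$

\smallskip
If we are not in Case 1, then there are $x_0\in J$, $Y\in\bar\Y$ and $a\in\pi_Y(v)$ with $d'(v,a)<R$ and $d_Y(v,x_0)\ge T$. Choose $b_x\in\pi_Y(x)$ for each $x\in J$.

\textbf{Case 2:} $d_Y(x,x_0)\le\lambda$ for all $x\in J$.

Let $b=b_{x_0}$. Then $d'(v,b)\ge T-O(\theta)$, and for all $x\in J$,
$$d'(v,x)\ge d'(v,b)+d'(b,x)-O(\theta).$$
If $d'(v,b)\le R$, take $v'=b$. Otherwise take $v'\in\bX$ within $C$ of the point of $[v,b]$ at distance $R$ from $v$.

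\textbf{Case 3:} $d_Y(x_1,x_0)>\lambda$ for some $x_1\in J$.

For $x,y\in J$ with $d_Y(x,y)>\lambda$, Lemma \ref{lem:geod}(2) and the triangle inequality give
$$(b_x|b_y)_a\ge(x|y)_v-d'(v,a)-O(\theta)\ge2R-O(\theta).$$
In particular $d'(a,b_{x_0})\ge2R-O(\theta)$. Comparing with $x_0$, we get $d'(a,b_x)\ge2R-O(\theta)$ for every $x\in J$. So $(b_x|b_y)_a\ge2R-O(\theta)$ also when $d_Y(x,y)\le\lambda$.

By \eqref{eq:rough}, we have $(b_x^*|b_y^*)_{a^*}\ge R$ in $P_Y$. Since $P_Y$ is injective, it contains a point within $R$ of $a^*$ and within $d_P(a^*,b_x^*)-R$ of each $b_x^*$. Take $v'\in\bX$ within $C$ of this point. Then $d'(v,v')\le2R+C$, and
$$d'(v',x)\le d'(a,b_x)+d'(b_x,x)-R+C\le d'(v,x)-R+C+O(\theta).$$
This proves the claim.

\smallskip
Now let $x_i\in\bX$ and $r_i\ge0$ satisfy $d'(x_i,x_j)\le r_i+r_j$. The function
$$\varphi(v)=\sup_i\big(d'(v,x_i)-r_i\big)$$
is finite and bounded below on $\bX$. Choose $v$ with $\varphi(v)<\inf\varphi+1$, and suppose that $\varphi(v)\ge7R$. Let $J$ consist of the points $x_i$ with $d'(v,x_i)-r_i>\varphi(v)-4R$. Their Gromov products at $v$ are at least $3R$. The claim then gives $v'$ with $\varphi(v')\le\varphi(v)-1$, which is impossible. So $\varphi(v)<7R$.
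\end{proof}

Let $O$ be the orbit $\bar G\bar o$ with the metric $d'$. Since $O$ is coarsely dense in $\bX$, it is also coarsely Helly. The compactness argument in the next lemma is a continuous analogue of the cone type argument of \cite{lang}.

\begin{lem}\label{lem:proper}
If $X$ and $P$ are proper and injective, then $E(O)$ is proper.
\end{lem}

\begin{proof}
We first show that for $v,x,y\in O$,
\begin{equation}\label{eq:interval}
\text{some geodesic from $x$ to $y$ passes within $(x|y)_v+C$ of $v$.}
\end{equation}
Apply Lemma \ref{lem:triangle} with $(v_1,v_2,v_3)=(v,x,y)$, and let $\ell_{ij}$ be the lengths of the three subsegments. Then
$$(x|y)_v\ge d'(v,a_{12})+\tfrac12(\ell_{12}+\ell_{13}-\ell_{23})-C.$$
This proves \eqref{eq:interval} in alternative (1).

In the other two alternatives, the subsegments give three geodesics in the injective space $P_Y$ or $X$, and these form a triangle up to gaps of size $C$. Let $[u_2,u_3]$ be the one coming from $[x,y]$, and let $u_1$ be the endpoint corresponding to $a_{12}$. By injectivity, some geodesic from $u_2$ to $u_3$ passes within $(u_2|u_3)_{u_1}$ of $u_1$. Substituting its image for that of $[u_2,u_3]$ does not change the length of $[x,y]$. This proves \eqref{eq:interval}.

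Fix $v\in O$ and $r>0$. Since $E(O)$ is complete, it suffices to show that $\{f\in E(O): f(v)\le r\}$ is totally bounded. For $f$ in this set, the function $\hat f(x)=f(x)-d'(x,v)$ takes values in $[-r,r]$.

Take $C$ large enough for both \eqref{eq:interval} and Lemma \ref{lem:helly}. Put $s=r+C+3$, and let $B$ be the compact ball of radius $s+C$ about $v$ in $X'$. For $x\in O$, define $\rho_x(u)=d'(x,u)-d'(x,v)$ for $u\in B$. These functions are $1$-Lipschitz and vanish at $v$, so they form a totally bounded family. It therefore suffices to prove that
$$\|\rho_x-\rho_{x'}\|_\infty\le\epsilon\le1\quad\Longrightarrow\quad\hat f(x')\ge\hat f(x)-2\epsilon .$$

Choose $y\in O$ with $f(x)\le d'(x,y)-f(y)+\epsilon$. Then $(x|y)_v\le r+1$. Suppose that $(x'|y)_v\ge s$. Apply Lemma \ref{lem:helly} to $v,x',y$ with the radii $s$, $d'(v,x')-s$ and $d'(v,y)-s$. We obtain $u\in B$ with $\rho_{x'}(u),\rho_y(u)\le C-s$. Then
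$$2(x|y)_v\ge-\rho_x(u)-\rho_y(u)\ge2r+5,$$
which is a contradiction. So by \eqref{eq:interval}, some geodesic from $x'$ to $y$ contains a point $u\in B$. Hence
$$\hat f(x')\ge\rho_{x'}(u)+d'(u,y)-f(y)\ge d'(x,y)-d'(x,v)-f(y)-\epsilon\ge\hat f(x)-2\epsilon.\qedhere$$
\end{proof}

\begin{lem}\label{lem:convex}
If $X$ and $P$ are proper CAT(0) spaces, then $\bar G$ is roughly convex.
\end{lem}

\begin{proof}
We begin with fellow traveling. Let $\alpha=[x,y]$ and $\beta=[x',y']$ be geodesics with endpoints in $\bX$, where $\bd(x,x'),\bd(y,y')\le\theta$. We claim that every $z\in\alpha$ is within $C$ of $\beta$.

\textbf{Case 1:} $z$ lies on an excursion at $Y$.

If $\beta$ also has an excursion at $Y$, then the two excursions have $O(\theta)$-close endpoints, and we use convexity in $P_Y$. If not, then the excursion of $\alpha$ has length at most $5L+O(\theta)$, and $\beta$ passes $O(\theta)$-close to its endpoints.

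\textbf{Case 2:} $z\in\bX$, and some $Y$ has $d_Y(z,x)\ge T$ and $d_Y(z,y)>\lambda$, or the same with $x$ and $y$ exchanged.

Let $a,c,b$ be projections of $x,z,y$ to $Y$. Both halves of $\alpha$ pass $\lambda$-close to $c$, so $d'(z,c)\le2\lambda$. Adding the inequalities of Lemma \ref{lem:geod}(2) for the two halves gives
$$d'(a,b)\ge d'(a,c)+d'(c,b)-O(\theta)\ge T-O(\theta).$$
So $\beta$ passes $O(\theta)$-close to $a$ and $b$. One half of $\alpha$ has no excursion at $Y$, so $c$ is within $5L$ of $a$ or of $b$.

\textbf{Case 3:} $z\in\bX$, and we are not in Case 2.

Take gates $x^\circ,y^\circ$ at $z$. If $x^\circ\ne x$, then the corresponding $Y$ has $d_Y(z,y)\le\lambda$. Thus $d_Y(x',y')>\lambda$, and $\pi_Y(y')$ is $O(\theta)$-close to $x^\circ$. So in all cases both $[z,x]$ and $\beta$ contain points of $\bX$ that are $O(\theta)$-close to $x^\circ$. The same holds for $y^\circ$. We obtain a subsegment of $\alpha$ containing $z$ and a subsegment of $\beta$, whose endpoints are $O(\theta)$-close and lie in $\Omega(z)$. Lift both by Lemma \ref{lem:star} and use convexity in $X$. This proves the claim.

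\smallskip
The inclusion $(\bX,\bd)\to X'$ is a quasi-isometry. Moving endpoints through $\bX$ in steps of size $\theta$, we conclude that geodesics whose endpoints lie in $\bX$ and are $r$-close stay within a distance bounded in terms of $r$. Since they are geodesics, this holds synchronously.

Now take a geodesic triangle with vertices $v_1,v_2,v_3\in\bX$, and apply Lemma \ref{lem:triangle}. Let $M$ be a point, $P_Y$ or $X$, according to the alternative, and let $q:M\to X'$ be the associated $1$-Lipschitz map. For each $i$, fix one index $j\ne i$, and let $u_i\in M$ be the point corresponding to $a_{ij}$. Attach to $M$ at $u_i$ a segment of length $d'(v_i,a_{ij})$, with free end $w_i$. The resulting space $M^+$ is CAT(0).

Extend $q$ by sending the $i$th segment to $[v_i,a_{ij}]$. The extension is $1$-Lipschitz up to an additive error $C$. The lengths of $[w_i,w_j]$ and $[v_i,v_j]$ differ by at most $C$. Moreover, $q$ sends each point of $[w_i,w_j]$ to within $C$ of the point of $[v_i,v_j]$ with the same parameter. On the middle part this follows from convexity in $M$, and on the two outer parts from fellow traveling.

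Convexity of $M^+$ now gives the required inequality for two geodesics with a common endpoint. For general $\alpha$ and $\beta$, compare each with a geodesic from $\alpha(0)$ to $\beta(1)$.
\end{proof}

We can now assemble the main result.

\begin{thm}\label{thm:main}
Let $G$ be a Helly, injective, coarsely injective or CAT(0) group, and let $H\le G$ be Morse and almost malnormal. There is a finite set $F\subset H\setminus\{1\}$ such that the following hold for every $N\lhd H$ disjoint from $F$.
\begin{enumerate}
\item If $G$ is Helly, then $G/\NN$ is Helly if and only if $H/N$ is Helly.
\item The same is true with ``injective'' or ``coarsely injective'' in place of ``Helly''.
\item If $G$ and $H/N$ are CAT(0), then $G/\NN$ is roughly convex, and hence semihyperbolic.
\end{enumerate}
\end{thm}

\begin{proof}
We treat the classes one at a time and take the union of the resulting finite sets. Let $X$ be an injective or CAT(0) space witnessing that $G$ is in the given class. In the Helly case, take $X$ proper and injective, with an orbit $Go$ having integer distances. By Theorem \ref{thm:morse}, the orbit $Ho$ is strongly contracting. So we are in the setting of this section, which defines $F$.

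Suppose that $\bar H=H/N$ belongs to the same class, and choose $P$ and $z_0$ in the same way. Part (3) is Lemma \ref{lem:convex}. The ``if'' direction of (2) follows from Lemmas \ref{lem:helly}, \ref{lem:proper} and \ref{lem:criterion}.

In the Helly case, a distance in $O$ is a sum of $\bd$-distances in $\bar G\bar o$, edge lengths $L$, and $d_P$-distances in $\bar Hz_0$. So $m_0d'$ is integer valued on $O$, and Lemma \ref{lem:criterion} shows that $\bar G$ is Helly.

Conversely, suppose that $\bar G$ is Helly, injective or coarsely injective. Let $X_1$ be a witnessing injective space, with a base point $o_1$ chosen as above. By Lemma \ref{lem:quotient}, the subgroup $\bar H$ is Morse in $\bar G$. Therefore $Y_1=\bar Ho_1$ is strongly contracting in $X_1$. Given pairwise intersecting balls centered in $Y_1$, take a common point in $X_1$ and project it to $Y_1$. By Lemma \ref{lem:basic}(2), this increases the distance to each center by a bounded amount. So $Y_1$ is coarsely Helly. Its injective hull embeds in $X_1$, and is therefore proper if $X_1$ is. Lemma \ref{lem:criterion} shows that $\bar H$ lies in the given class.
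\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:applications}
Finite groups belong to all four classes. So the hypothesis on $H/N$ is automatic when $N$ has finite index, as in our first application.

\begin{cor}\label{cor:power}
Let $g$ be a Morse element of $G$. For some $k\ge1$ and all large multiples $n$ of $k$, the group $G/\langle\!\langle g^n\rangle\!\rangle$ is Helly if $G$ is Helly, and semihyperbolic if $G$ is CAT(0).
\end{cor}

\begin{proof}
By Theorem \ref{thm:morse}, the element $g$ has a strongly contracting orbit for a proper action. It therefore lies in a virtually cyclic, hyperbolically embedded subgroup $H$ \cite{bbf,dgo,sisto18}. Choose $k$ with $\langle g^k\rangle\lhd H$, and apply Theorem \ref{thm:main} to $N=\langle g^n\rangle$.
\end{proof}

For example, these quotients of any Artin group of FC type are biautomatic and satisfy the Farrell--Jones conjecture. For a rank one element of an arbitrary CAT(0) group, they have at most quadratic Dehn function and solvable conjugacy problem.

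In \cite{dgo}, Dehn filling is used to embed every countable group in a quotient of a given acylindrically hyperbolic group. Our second application does this while retaining nonpositive curvature.

\begin{cor}\label{cor:sq}
Let $G$ be acylindrically hyperbolic. If $G$ and $Q$ are Helly, then $Q$ embeds in a Helly quotient of $G$, and likewise for injective and for coarsely injective groups. If $G$ and $Q$ are CAT(0), then $Q$ embeds in a semihyperbolic quotient of $G$.
\end{cor}

\begin{proof}
Let $q_3,\dots,q_n$ generate $Q$. By \cite[Theorem 2.24]{dgo}, the group $G$ has a hyperbolically embedded subgroup $H=\mathbb F_n\times K_0$, where $\mathbb F_n$ is free of rank $n$ and $K_0$ is finite. Let $F$ be given by Theorem \ref{thm:main}.

The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. So we may identify a basis $x_1,\dots,x_n$ of $\mathbb F_n$ with
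$$a^n,\quad b,\quad aba^{-1},\quad\dots,\quad a^{n-2}ba^{2-n}.$$
For a large prime $\ell$, the images $\bar x_1,\bar x_2$ generate $S=SL_2(\mathbb Z/\ell)$, and no element of $F\cap\mathbb F_n$ has trivial image in $S$.

Regard $Q$ as one coordinate of the wreath product $Q\wr S=Q^S\rtimes S$. Define a homomorphism $\mathbb F_n\to Q\wr S$ by
$$x_1\mapsto\bar x_1,\qquad x_2\mapsto\bar x_2,\qquad x_i\mapsto q_i\bar x_i\quad(i\ge3).$$
It is surjective, and its kernel $N$ is normal in $H$ and disjoint from $F$. We have $H/N=(Q\wr S)\times K_0$. This group acts on the $\ell^\infty$-product, or in the CAT(0) case the $\ell^2$-product, of $|S|$ copies of a model for $Q$. So it lies in the same class as $Q$. Since $H/N$ embeds in $G/\NN$, Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Questions}\label{sec:future}
In the injective setting, passing to the injective hull removes the additive errors in our construction. We know of no substitute for this step in CAT(0) geometry. There can be none for arbitrary roughly convex groups, since these include all hyperbolic groups, and some hyperbolic groups are not CAT(0) \cite{openai}. That example does not decide the following.

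\begin{qu}\label{qu:cat0}
Is the filling in Theorem \ref{thm:main}(3) a CAT(0) group, possibly after enlarging $F$?
\end{qu}

Both CAT(0) spaces and injective spaces carry equivariant geodesic bicombings that satisfy the convexity inequality with $C=0$. This suggests a weaker form of Question \ref{qu:cat0}.

\begin{qu}
Does every sufficiently deep filling as in Theorem \ref{thm:main}(3) act geometrically on a space with such a bicombing?
\end{qu}

\begin{thebibliography}{CCGHO25}

\bibitem[AB95]{ab} J.~M. Alonso and M.~R. Bridson, \emph{Semihyperbolic groups}, Proc. London Math. Soc. \textbf{70} (1995).

\bibitem[ACT15]{act} G.~N. Arzhantseva, C.~H. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. \textbf{278} (2015).

\bibitem[BBF15]{bbf} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015).

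\bibitem[BBFS19]{bbfs} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019).

\bibitem[BHS17]{bhs} J. Behrstock, M.~F. Hagen and A. Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. London Math. Soc. \textbf{114} (2017).

\bibitem[Cas20]{cashen} C.~H. Cashen, \emph{Morse subsets of CAT(0) spaces are strongly contracting}, Geom. Dedicata \textbf{204} (2020).

\bibitem[CCGHO25]{ccgho} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai and D. Osajda, \emph{Helly groups}, Geom. Topol. \textbf{29} (2025).

\bibitem[CM22]{cm} M. Clay and J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, Groups Geom. Dyn. \textbf{16} (2022).

\bibitem[CMM21]{cmm} M. Clay, J. Mangahas and D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. \textbf{157} (2021).

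\bibitem[DGO17]{dgo} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem[DHS21]{dhs} F. Dahmani, M. Hagen and A. Sisto, \emph{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021).

\bibitem[FM10]{fm} K. Fujiwara and J.~F. Manning, \emph{CAT(0) and CAT($-1$) fillings of hyperbolic manifolds}, J. Differential Geom. \textbf{85} (2010).

\bibitem[GM08]{gm} D. Groves and J.~F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008).

\bibitem[HHP23]{hhp} T. Haettel, N. Hoda and H. Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity}, Geom. Topol. \textbf{27} (2023).

\bibitem[HO21]{ho} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. \textbf{225} (2021).

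\bibitem[Lan13]{lang} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. \textbf{5} (2013).

\bibitem[Ope26]{openai} OpenAI, \emph{A hyperbolic group with no geometric CAT(0) action}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Osi07]{osin} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007).

\bibitem[OV24]{ov} D. Osajda and M. Valiunas, \emph{Helly groups, coarsely Helly groups, and relative hyperbolicity}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[Sis16]{sisto16} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. \textbf{283} (2016).

\bibitem[Sis18]{sisto18} A. Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. \textbf{742} (2018).

\bibitem[Sul14]{sultan} H. Sultan, \emph{Hyperbolic quasi-geodesics in CAT(0) spaces}, Geom. Dedicata \textbf{169} (2014).

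\bibitem[SZ22]{sz} A. Sisto and A. Zalloum, \emph{Morse subsets of injective spaces are strongly contracting}, arXiv:2208.13859.

\bibitem[Wis21]{wise} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies \textbf{209}, Princeton University Press, 2021.

\end{thebibliography}
\end{document}
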